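\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arsinh}{arsinh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal-Degree Polynomial Approximations for Exponentials\\ via a Telescoping Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $d_{B;\delta}(f)$ be the least degree needed to approximate $f$ by a polynomial to within $\delta$ on $[0,B]$. Aggarwal and Alman found the asymptotics of $d_{B;\delta}(e^{-x})$ and $d_{B;\delta}(e^{x})$ through a saddle point analysis of Chebyshev coefficients. We give a short, self-contained proof of both of their theorems. All of their parameter regimes follow from one estimate: as $\delta \to 0$, uniformly in $B \ge 1$,
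\[
d_{B;\delta}(e^{-x}) = \big(1+o(1)\big) \min_{s>0} \frac{\log(\delta^{-1}) + \frac{B}{2}(\cosh s - 1)}{s}.
\]
The upper bound is a Chernoff bound. The lower bound uses no series expansion. If $p$ is close to $e^{-x}$, then the polynomial $p(x) - e^h p(x+h)$ is small, and a geometric series in its values recovers $p(0)$. The estimate also gives the leading constant for $B \ge \delta^{-\Omega(1)}$ and $\delta \to 0$, which Aggarwal and Alman left open.
\end{abstract}

\section{Introduction}

Many algorithms replace an exponential by a polynomial, and their cost is then governed by the degree of that polynomial. The relevant quantity is the following.

\begin{definition}
Given $B \ge 1$, $\delta \in (0,1)$ and a continuous $f : [0,B] \to \R$, we write $d_{B;\delta}(f)$ for the least integer $d \ge 1$ such that some real polynomial $p$ of degree at most $d$ has $\sup_{x \in [0,B]} |p(x) - f(x)| < \delta$.
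\end{definition}

Aggarwal and Alman \cite[Theorems 1.2 and 1.3]{AA22} determined how this degree grows for $e^{-x}$ and $e^x$ when $B$ and $\delta$ vary together. Our purpose is to give a simpler proof of their two theorems. Throughout, we set
\[
L = \log(\delta^{-1}), \qquad G(x) = \sqrt{x^2+1} + x \log\big(\sqrt{x^2+1} - x\big).
\]
The function $G$ decreases from $1$ to $-\infty$ on $[0,\infty)$, so the constants $\nu$, $\mu$ and $z_*$ below are well defined.

\begin{theorem}[Approximate degree of $e^{-x}$, \cite{AA22}]
\label{thm:minus}
Fix $\delta_0 \in (0,\frac12)$. For $B \ge 1$ and $\delta \in (0,\delta_0]$,
\[
d_{B;\delta}(e^{-x}) = \Theta\left( \max\left\{ \sqrt{BL},\ \frac{L}{\log(e + L/B)} \right\} \right).
\]
Moreover, the following hold in the limit $B + \delta^{-1} \to \infty$.
\begin{enumerate}
\item For $B = o(L)$, we have $d_{B;\delta}(e^{-x}) = (1+o(1))\, L / \log(L/B)$.
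\item For $B = 2rL$ with $r>0$ fixed, we have $d_{B;\delta}(e^{-x}) = (\nu r + o(1)) L$, where $G(\nu) = 1 - r^{-1}$.
\item For $B = \omega(L)$ with $B \le \delta^{-o(1)}$, we have $d_{B;\delta}(e^{-x}) = (1+o(1)) \sqrt{BL}$.
\item For $B \ge \delta^{-\Omega(1)}$, we have $d_{B;\delta}(e^{-x}) = \Theta(\sqrt{BL})$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Approximate degree of $e^{x}$, \cite{AA22}]
\label{thm:plus}
For $B \ge 1$ and $\delta \in (0,1)$,
\[
d_{B;\delta}(e^{x}) = \Theta\left( \max\left\{ B,\ \frac{L}{\log(e + L/B)} \right\} \right).
\]
Moreover, the following hold in the limit $B + \delta^{-1} \to \infty$.
\begin{enumerate}
\item For $B = o(L)$, we have $d_{B;\delta}(e^{x}) = (1+o(1))\, L / \log(L/B)$.
\item For $B = 2rL$ with $r>0$ fixed, we have $d_{B;\delta}(e^{x}) = (\mu r + o(1)) L$, where $G(\mu) = -1 - r^{-1}$.
\item For $B = \omega(L)$, we have $d_{B;\delta}(e^{x}) = (1+o(1))\, z_* B/2$, where $G(z_*) = -1$, so $z_* \approx 2.2334$.
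\end{enumerate}
\end{theorem}

\begin{remark}
These statements make explicit two conventions without which the versions in \cite{AA22} cannot hold. First, the denominators in the two displays are written there as $\log(L/B)$, which vanishes at $B = L$. Our form of each maximum agrees with theirs up to a constant factor outside the window $B \le L \le 2B$. Second, Theorem~\ref{thm:minus} is stated there for all $\delta \in (0,1)$, although the lower bound for its fourth case is proved for $\delta < \frac14$. The constant $\frac12(1+e^{-B})$ approximates $e^{-x}$ on $[0,B]$ with error $\frac12(1-e^{-B})$, so $d_{B;\delta}(e^{-x}) = 1$ for all larger $\delta$. Hence the restriction $\delta \le \delta_0 < \frac12$ is necessary.
\end{remark}

We deduce both theorems from a single estimate that has no regimes. For $B, L > 0$, define
\begin{equation}
\label{eq:D}
D(B,L) = \min_{s>0} \frac{L + \frac{B}{2}(\cosh s - 1)}{s}.
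\end{equation}
The minimum exists because the quotient tends to infinity as $s \to 0$ and as $s \to \infty$.

\begin{theorem}[Uniform estimate]
\label{thm:main}
For $B \ge 1$ and $\delta \in (0,\frac12)$, let $\gamma = d_{B;\delta}(e^{-x}) / D(B,L)$.
\begin{enumerate}
\item We have $\displaystyle 1 - \frac{2\log(4L)}{L} \le \gamma \le 1 + \frac{1}{L}$.
\item For each $\delta_0 \in (0,\frac12)$ there is a constant $c = c(\delta_0) > 0$ such that $\gamma \ge c$ whenever $\delta \le \delta_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
\label{rem:constant}
Our proof gives the third case of Theorem~\ref{thm:minus} whenever $B = \omega(L)$ and $\delta \to 0$, with no upper bound on $B$. In particular, the leading constant in the fourth case is $1$ when $\delta \to 0$. It was placed between $\frac12$ and $1$ in \cite[Remark 1.5]{AA22}. We do not determine the constant for fixed $\delta$.
\end{remark}

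\textbf{Previous bounds.} Orecchia, Sachdeva and Vishnoi \cite{OSV12} asked for the order of $d_{B;\delta}(e^{-x})$ and proved a lower bound of order $\sqrt{B}$. Sachdeva and Vishnoi \cite{SV14} proved the upper bound $O(\sqrt{L \max\{B,L\}})$, which is also implicit in work of Hochbruck and Lubich \cite{HL97}. The matching bounds and leading constants above are from \cite{AA22}.

\medskip

\textbf{Previous methods.} Upper bounds usually come from truncating a Chebyshev series. The tail can be bounded on a Bernstein ellipse \cite[Chapter 8]{Tre13}, an approach that Tang and Tian \cite{TT23} promote for algorithmic use. When the coefficients are nonnegative, the tail can instead be read as the tail of a random walk \cite{NR76,SV14,KAA21}.

Sharp lower bounds take more work. The usual route is to show that a Chebyshev coefficient of high index is large. For the exponential these coefficients are modified Bessel functions, and estimates for them underlie the lower bounds in \cite[Appendix D]{CFNP19} and \cite{Cou26}. Aggarwal and Alman write each coefficient as an infinite series, apply Stirling's formula, and analyze the terms near the largest one. Their lower bound on the error loses a power of $B$, so they need a second argument when $B \ge \delta^{-\Omega(1)}$. There they note that an approximation $p$ is small on $[L,B]$ but close to $1$ at the origin, and they invoke the extremal growth of Chebyshev polynomials. This gives the constant $\frac12$.

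\medskip

\textbf{Our methods.} Our upper bound is the known random walk argument, applied to the same polynomial as in \cite{AA22}. The new part is the lower bound, whose closest precedent is the second argument of Aggarwal and Alman. We use the same classical growth estimate, but we apply it to $p(x) - e^h p(x+h)$ in place of $p$. This polynomial is small on all of $[0,B-h]$, and the resulting bound is sharp in every regime. No Chebyshev coefficient has to be bounded from below, and neither Stirling's formula nor a saddle point analysis is needed.

The idea of judging a polynomial by its residual in an equation that the exponential satisfies goes back to the $\tau$-method of Lanczos \cite{Lan38}. That method uses the differential equation to construct approximations. We use the difference equation to rule them out.

\subsection{Algorithmic Applications}

The running times obtained in \cite{AA22} for batch Gaussian kernel density estimation depend on the approximation theory through the degree bounds of Theorem~\ref{thm:minus}. They are unchanged, and we do not revisit them. We note only that $d_{B;\delta}(e^{-x}) \le (1+L^{-1}) D(B,L)$ is an explicit bound for finite parameters, and that any choice of $s$ in \eqref{eq:D} certifies a sufficient degree.

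\section{Proof Overview}

Theorem~\ref{thm:main} rests on two propositions. The first bounds the error of the truncated Chebyshev series in terms of the free parameter $s$ from \eqref{eq:D}.

\begin{proposition}
\label{prop:upper}
For every $B \ge 1$ and integer $d \ge 0$, there is a real polynomial $p$ of degree at most $d$ such that, for all $s > 0$,
\[
\sup_{x \in [0,B]} \big| p(x) - e^{-x} \big| \le 2 \exp\Big( \tfrac{B}{2}(\cosh s - 1) - (d+1)s \Big).
\]
\end{proposition}

For the converse, consider the operator $f(x) \mapsto f(x) - e^h f(x+h)$. It annihilates $e^{-x}$, so it sends a good approximation $p$ to a polynomial $q$ of size $O(\delta)$ on $[0,B-h]$. On polynomials, however, the operator is invertible, and
\begin{equation}
\label{eq:telescope}
p(0) = - \sum_{j=1}^{\infty} e^{-jh} q(-jh).
\end{equation}
Since $p(0)$ is close to $1$, the polynomial $q$ must grow from about $\delta$ on the interval to about $e^{y}$ at some point $-y$ to its left. Its growth there is at most $e^{ds}$, where $y \approx \frac{B}{2}(\cosh s - 1)$. So we need roughly $ds \ge L + \frac{B}{2}(\cosh s - 1)$ for some $s$, that is, $d \ge D(B,L)$. The second proposition makes this precise.

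\begin{proposition}
\label{prop:lower}
Let $B \ge 1$, $\delta \in (0,1)$ and $\gamma = d_{B;\delta}(e^{-x}) / D(B,L)$. If $0 < h < B$ and $\frac{\gamma B}{B-h} \le \theta < 1$, then
\begin{equation}
\label{eq:key}
(1-\delta)\big( e^{(1-\theta)h} - 1 \big) < (e^h+1)\, \delta^{1-\gamma}.
\end{equation}
\end{proposition}

A small step $h$ gives the sharp constant as $\delta \to 0$, and a large step handles fixed $\delta$. The regimes of Theorems~\ref{thm:minus} and~\ref{thm:plus} are then read off from a function of one variable.

\begin{lemma}
\label{lem:phi}
For $u>0$, let $\varphi(u) > 0$ be the solution of $G(2\varphi(u)) = 1 - 2u$. Then $D(B,L) = B \varphi(L/B)$. The function $\varphi$ is continuous, with $\varphi(u) \sim \sqrt{u}$ as $u \to 0$ and $\varphi(u) \sim u/\log u$ as $u \to \infty$.
\end{lemma}

\section{Preliminaries}

\subsection{Notation}

Logarithms are natural, and $\mathcal{P}_d$ is the space of real polynomials of degree at most $d$. We write $f \sim g$ when $f/g \to 1$.

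\subsection{The Chebyshev Substitution}

For $b > 0$ and complex $z \ne 0$, let
\[
x_b(z) = \frac{b}{2}\left( 1 - \frac{z + z^{-1}}{2} \right).
\]
This maps the unit circle onto $[0,b]$, and $x_b(e^{\pm s}) = -\frac{b}{2}(\cosh s - 1)$. We need one classical inequality, due to Bernstein, and we include its usual proof.

\begin{fact}
\label{fact:growth}
If $q \in \mathcal{P}_d$ and $|q| \le M$ on $[0,b]$, then $\big| q\big( -\frac{b}{2}(\cosh s - 1) \big) \big| \le M e^{ds}$ for all $s \ge 0$.
\end{fact}

\begin{proof}
The function $z^d q(x_b(z))$ is a polynomial in $z$ of modulus at most $M$ on the unit circle. By the maximum principle, its modulus is at most $M$ at $z = e^{-s}$.
\end{proof}

\section{Degree Bounds for Polynomial Approximations}

\subsection{Truncating and Telescoping}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Multiplying two exponential series gives, for $z \ne 0$,
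\[
e^{-x_B(z)} = e^{-B/2}\, e^{Bz/4}\, e^{Bz^{-1}/4} = \sum_{k \in \Z} a_k z^k, \qquad \text{with } a_k = a_{-k} \ge 0.
\]
Each $z^k + z^{-k}$ is a real polynomial of degree $k$ in $z + z^{-1}$. Hence $\sum_{|k| \le d} a_k z^k = p(x_B(z))$ for some $p \in \mathcal{P}_d$. Letting $z$ range over the unit circle, we get
\[
\sup_{x \in [0,B]} \big| p(x) - e^{-x} \big| \le 2 \sum_{k > d} a_k \le 2 e^{-(d+1)s} \sum_{k \in \Z} a_k e^{ks} = 2 e^{-(d+1)s}\, e^{\frac{B}{2}(\cosh s - 1)}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $d = d_{B;\delta}(e^{-x})$, and choose $p \in \mathcal{P}_d$ with $|p(x) - e^{-x}| < \delta$ on $[0,B]$. Define $q \in \mathcal{P}_d$ by
\[
q(x) = p(x) - e^h p(x+h) = \big( p(x) - e^{-x} \big) - e^h \big( p(x+h) - e^{-x-h} \big).
\]
The last expression shows that $|q| \le (e^h+1)\delta$ on $[0,B-h]$.

Given $y>0$, write $y = \frac{B-h}{2}(\cosh s - 1)$ with $s>0$. Since $d = \gamma D(B,L)$, the definition \eqref{eq:D} gives
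\[
ds \le \gamma \Big( L + \tfrac{B}{2}(\cosh s - 1) \Big) = \gamma L + \frac{\gamma B}{B-h}\, y \le \gamma L + \theta y.
\]
By Fact~\ref{fact:growth} with $b = B-h$, it follows that
\begin{equation}
\label{eq:qbound}
|q(-y)| \le (e^h+1)\, \delta^{1-\gamma} e^{\theta y} \qquad \text{for all } y>0.
\end{equation}

Now put $w_j = e^{-jh} p(-jh)$. Then $w_0 = p(0)$ and $w_j - w_{j-1} = e^{-jh} q(-jh)$. Also $w_j \to 0$, because $p$ is a polynomial. Summing over $j \ge 1$ proves \eqref{eq:telescope}. Inserting \eqref{eq:qbound} into it yields
\[
1 - \delta < p(0) \le (e^h+1)\, \delta^{1-\gamma} \sum_{j=1}^{\infty} e^{-(1-\theta)jh} = \frac{(e^h+1)\, \delta^{1-\gamma}}{e^{(1-\theta)h} - 1}. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $D = D(B,L)$.

\emph{The upper bound in part 1.} Let $d = \lfloor (1+L^{-1}) D \rfloor$. From $\cosh s - 1 \ge s^2/2$ we get $D \ge \sqrt{BL} \ge \sqrt{L}$, so $d \ge 1$. If $s$ attains the minimum in \eqref{eq:D}, then
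\[
(d+1)s > (1+L^{-1}) \Big( L + \tfrac{B}{2}(\cosh s - 1) \Big) \ge L + 1 + \tfrac{B}{2}(\cosh s - 1).
\]
The error in Proposition~\ref{prop:upper} is therefore at most $2e^{-L-1} < \delta$, and so $d_{B;\delta}(e^{-x}) \le d$.

\emph{The lower bound in part 1.} Since $L > \log 2$, we have $\log(4L) > 1$. We may thus assume that $\gamma < 1$, and write $\gamma = 1 - 2\eps$ with $0 < \eps < \frac12$. Take $h = \eps$ and $\theta = 1-\eps$ in Proposition~\ref{prop:lower}. This is allowed because $B \ge 1$ gives
\[
\frac{\gamma B}{B - \eps} \le \frac{1-2\eps}{1-\eps} \le 1-\eps.
\]
The left side of \eqref{eq:key} is at least $\eps^2/2$, and the right side is at most $3e^{-2\eps L}$. Hence $\eps L\, e^{\eps L} < \sqrt{6}\, L < 4L$. As $\log(4L) > 1$, this forces $\eps L < \log(4L)$, which is the claimed bound.

\emph{Part 2.} Suppose instead that $\gamma \to 0$ along a sequence of pairs $(B,\delta)$ with $\delta \le \delta_0$. By part 1, $L$ stays bounded. Taking $s=1$ in \eqref{eq:D} shows that $L + B \ge D \ge 1/\gamma$, so $B \to \infty$. Fix $h>0$ and let $\theta = \gamma B/(B-h)$, which tends to $0$. Then \eqref{eq:key} eventually applies, and it remains true when $\delta$ is increased to $\delta_0$. In the limit it reads
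\[
(1-\delta_0)(e^h - 1) \le (e^h+1)\, \delta_0.
\]
Letting $h \to \infty$ gives $1 - \delta_0 \le \delta_0$, a contradiction.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:minus} and~\ref{thm:plus}}

It remains to evaluate $D(B,L)$.

\begin{proof}[Proof of Lemma~\ref{lem:phi}]
Let $H(v) = 1 - G(v) = v \arsinh v - \sqrt{v^2+1} + 1$. Then $H(0) = 0$ and $H'(v) = \arsinh v$. So $H$ is an increasing homeomorphism of $(0,\infty)$, and $\varphi(u) = \frac12 H^{-1}(2u)$ is continuous.

For $v>0$, the concave function $s \mapsto vs - (\cosh s - 1)$ has maximum $H(v)$, attained at $s = \arsinh v > 0$. For $v = H^{-1}(2L/B)$, this says that
\[
\tfrac{B}{2}\, v s \le L + \tfrac{B}{2}(\cosh s - 1)
\]
for all $s>0$, with equality for one of them. Thus $D(B,L) = Bv/2 = B\varphi(L/B)$.

Integrating $H'$ shows that $H(v) \sim v^2/2$ as $v \to 0$ and $H(v) \sim v \log v$ as $v \to \infty$. Hence $H^{-1}(t) \sim \sqrt{2t}$ as $t \to 0$ and $H^{-1}(t) \sim t/\log t$ as $t \to \infty$, which gives the asymptotics of $\varphi$.
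\end{proof}

In the two proofs below we set $u = L/B$.

\begin{proof}[Proof of Theorem~\ref{thm:minus} and Remark~\ref{rem:constant}]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:phi}, we have $d_{B;\delta}(e^{-x}) = \Theta(B\varphi(u))$ for $\delta \le \delta_0$, and $d_{B;\delta}(e^{-x}) \sim B\varphi(u)$ as $\delta \to 0$, uniformly in $B$.

The ratio of $\varphi(u)$ to $\max\{\sqrt{u},\, u/\log(e+u)\}$ is positive and continuous on $(0,\infty)$, and it tends to $1$ at both ends. It is therefore $\Theta(1)$, which proves the first assertion. In the fourth case, $B \ge e^{\Omega(L)}$ keeps $u$ bounded, so this maximum is $\Theta(\sqrt{u})$, as required.

In each of the first three cases we have $B = O(\delta^{-1})$, so $B + \delta^{-1} \to \infty$ forces $\delta \to 0$. By Lemma~\ref{lem:phi}:
\begin{enumerate}
\item If $u \to \infty$, then $B\varphi(u) \sim L/\log(L/B)$.
\item If $u = 1/(2r)$, then $\varphi(u) = \nu/2$, and so $B\varphi(u) = \nu r L$.
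\item If $u \to 0$, then $B\varphi(u) \sim \sqrt{BL}$.
\end{enumerate}
The hypothesis $B \le \delta^{-o(1)}$ served only to ensure that $\delta \to 0$, which gives Remark~\ref{rem:constant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plus}]
A polynomial $p(x)$ is within $\delta$ of $e^x$ on $[0,B]$ exactly when $e^{-B} p(B-x)$ is within $\delta e^{-B}$ of $e^{-x}$ there. Hence
\[
d_{B;\delta}(e^x) = d_{B;\,\delta e^{-B}}(e^{-x}).
\]
The new tolerance is less than $1/e$, and it tends to $0$ as $B + \delta^{-1} \to \infty$. Since $D(B,L+B) = B\varphi(u+1)$, Theorem~\ref{thm:main} shows that $d_{B;\delta}(e^x) = \Theta(B\varphi(u+1))$ always, and that $d_{B;\delta}(e^x) \sim B\varphi(u+1)$ in this limit. Now use Lemma~\ref{lem:phi}, noting that $G(2\varphi(u+1)) = -1-2u$:
\begin{enumerate}
\item If $u \to \infty$, then $B\varphi(u+1) \sim L/\log(L/B)$.
\item If $u = 1/(2r)$, then $\varphi(u+1) = \mu/2$, and so $B\varphi(u+1) = \mu r L$.
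\item If $u \to 0$, then $\varphi(u+1) \to \varphi(1) = z_*/2$.
\end{enumerate}
Finally, the ratio of $\varphi(u+1)$ to $\max\{1,\, u/\log(e+u)\}$ is positive and continuous, with limits $z_*/2$ and $1$ at the two ends of $(0,\infty)$. So it is $\Theta(1)$, which proves the first assertion.
\end{proof}

\end{document}
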